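# A short local proof of the Guo–Phong–Tong gradient estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Phong and Tong proved a gradient estimate for the complex Monge–Ampère equation that requires only a weighted $L^{2n}$ bound on the gradient of the right-hand side. We give a short, self-contained proof that takes place in one coordinate ball. It uses no Bochner formula, cutoff function, integration by parts or iteration. The resulting constant has explicit dependence on the data, and the boundary enters only through the boundary gradient.

## 1. The result

Let $(X,\omega_0)$ be a compact Kähler manifold of complex dimension $n$, with smooth and possibly empty boundary. Let $-K\le 0$ be a lower bound for its bisectional curvature. Unmarked norms are taken with respect to $\omega_0=i\,g_{j\bar k}\,dz^j\wedge d\bar z^k$, so that $|\partial u|^2=g^{j\bar k}u_ju_{\bar k}$ for real $u$. Consider the equation

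$$
\omega^n=e^F\omega_0^n,\qquad \omega=\omega_0+i\partial\bar\partial\varphi>0, \tag{1}
$$

and put

$$
N=\Big(\int_X|\partial F|^{2n}e^{2F}\omega_0^n\Big)^{1/2n},\qquad B=\sup_{\partial X}|\partial\varphi|,
$$

with $B=0$ if $\partial X=\emptyset$.

**Theorem.** *Let $F\in C^1(X)$, and let $\varphi\in C^1(X)\cap C^3(X\setminus\partial X)$ solve (1) in the interior of $X$. Then*

$$
|\partial\varphi|^2\le C\,\big(1+B^2+e^{\sup F}+N^2\big)\,e^{(K+3)(\varphi-\inf\varphi)}, \tag{2}
$$

*where $C$ depends only on $(X,\omega_0)$.*

This contains Theorem 1 of Guo–Phong–Tong [GPT], with or without boundary. That theorem also assumes that $\varphi|_{\partial X}$ extends to a Kähler potential $\phi$, and its constant depends on $\|\phi\|_{C^2}$. No such extension is needed here.

### Previous results

Direct gradient estimates for (1) go back to Hanani [H] and Błocki [B2]. Phong and Sturm [PS] obtained the pointwise exponential form, assuming pointwise bounds on $e^F$ and $|\partial e^{F/n}|$. Chen and He [CH] treated $F\in W^{1,p}$, $p>2n$, by Moser iteration. Guo, Phong and Tong [GPT] reached the exponent $2n$, without a lower bound on $F$ and allowing a boundary.

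On closed manifolds, later work lowers the exponent by using heavier tools.

- Guo, Phong and Sturm [GPS] use Green's function estimates. They require a bound on $\int|\partial F|^pe^F$ for some $p>n$, along with conditions on $e^{\pm F}$.
- Liu [L] reaches the exponent $n$ up to a logarithmic factor. He follows the scheme of [GPT], with a complex Alexandrov–Bakelman–Pucci (ABP) estimate proved by auxiliary Monge–Ampère equations and De Giorgi iteration.

In another direction, Chen and Cheng [CC] treat $F$ satisfying a Dini-type condition. We do not claim to recover these results.

### What is new

The simplest previous proof that I know of the theorem of [GPT] is the original one. It has five steps:

1. a Bochner formula for $\Delta_\omega|\partial\varphi|^2$;
2. a Cauchy–Schwarz absorption of second derivatives, giving a differential inequality for $H=e^{-\lambda\varphi}|\partial\varphi|^2$;
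3. further inequalities for $H^2$ and $\eta H^2$, with a specially chosen cutoff $\eta$ and a second absorption;
4. the ABP estimate;
5. a global bound for $\int_XH\,\omega_0^n$, obtained by integrating by parts against mixed Monge–Ampère forms built from $\varphi$ and $\phi$.

We replace steps 1 and 2 by a computation with the single function $\partial\varphi/\partial z^1$, and we eliminate steps 3 and 5. The idea is to run the classical maximum principle argument at every point of the Alexandrov contact set, instead of at one maximum point. On that set the gradient of the test function is bounded automatically, so step 3 is unnecessary. The zeroth-order term that required step 5 is dominated pointwise, by the arithmetic–geometric mean inequality.

The ingredients have classical origins. The test function is of the type $\log|\partial\varphi|^2-\gamma(\varphi)$ used by Błocki [B2], with $\gamma$ a linear function plus a bounded concave one, as in [PS]. Lemma 1 is a form of Błocki's inequality that holds away from critical points. Lemma 2 is Alexandrov's argument, in the spirit of the $C^0$ estimates of Cheng–Yau, Błocki [B1] and Székelyhidi [S]. The use of ABP for this gradient estimate is due to [GPT].

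Both lemmas are proved in full. Beyond calculus, linear algebra and Kähler normal coordinates, the proof uses only the area inequality

$$
\operatorname{vol}\Phi(E)\le\int_E|\det D\Phi|,
$$

valid for a $C^1$ map $\Phi$ from an open subset of $\mathbb R^d$ to $\mathbb R^d$ and a Borel set $E$ in its domain.

### Notation

Write $\omega=i\,h_{j\bar k}\,dz^j\wedge d\bar z^k$, and set

$$
L=h^{j\bar k}\partial_j\partial_{\bar k},\qquad T=\operatorname{tr}_\omega\omega_0,\qquad\text{so that}\qquad L\varphi=n-T.
$$

For a real $(1,1)$-form $\alpha$, let $\det\alpha=\alpha^n/\omega_0^n$. By (1), the arithmetic–geometric mean inequality reads

$$
\operatorname{tr}_\omega\alpha\ge n\,(e^{-F}\det\alpha)^{1/n}\qquad\text{for }\alpha\ge0. \tag{3}
$$

## 2. Two lemmas

**Lemma 1.** *Let $\beta=\log|\partial\varphi|^2$. At any interior point where $\partial\varphi\ne0$, and for any number $\mu\ge0$,*

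$$
L\beta\ \ge\ -KT-2\mu-\frac{2}{|\partial\varphi|}\Big(|\partial F|+(1+T)\,|\partial\beta-\mu\,\partial\varphi|\Big).
$$

*Proof.* Choose normal coordinates for $\omega_0$ at the point, rotated so that $\partial\varphi=a\,dz^1$ there, with $a>0$. Put $v=\varphi_1$ and $b=\log|v|^2$.

Near the point we have $\beta\ge b-\log g_{1\bar1}$, with equality at the point. Hence, at the point,

$$
\partial\beta=\partial b,\qquad L\beta\ge Lb+h^{j\bar k}R_{j\bar k1\bar1}\ge Lb-KT.
$$

Differentiating the logarithm of (1) gives $Lv=F_1$. Since $v_{\bar k}=h_{1\bar k}-\delta_{1k}$, the vector

$$
\xi^j:=h^{j\bar k}v_{\bar k}=\delta^j_1-h^{j\bar1}
$$

satisfies $\xi^1\le1$ and $|\xi|\le1+T$. Moreover $b_j=(v_j+\overline{v_{\bar j}})/a$, and $\xi^j\,\overline{v_{\bar j}}=|\bar\partial v|_\omega^2\ge0$. Therefore

$$
Lb=2\operatorname{Re}L\log v=\frac2a\operatorname{Re}\Big(F_1-\frac{\xi^jv_j}{a}\Big)\ \ge\ \frac2a\operatorname{Re}\big(F_1-\xi^jb_j\big).
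$$

Finally, $\partial b=\mu a\,dz^1+(\partial\beta-\mu\,\partial\varphi)$, so

$$
\operatorname{Re}(\xi^jb_j)\le\mu a+(1+T)\,|\partial\beta-\mu\,\partial\varphi|.\qquad\square
$$

The second lemma is the ABP principle. It does not involve the equation.

**Lemma 2.** *Let $w:X\to[-\infty,\infty)$ be continuous, with finite maximum $m$. Suppose that $U=\{w>m-1\}$ does not meet $\partial X$ and that $w\in C^2(U)$. Put*

$$
\theta=\omega_0-i\partial\bar\partial w,\qquad P=\{x\in U:\ |\partial w|\le1,\ \theta\ge0\}.
$$

*Then $\int_P(\det\theta)^2\,\omega_0^n\ge c$, where $c>0$ depends only on $(X,\omega_0)$.*

*Proof.* By translating a chart from a fixed finite atlas, choose real coordinates $y$ centred at a maximum point of $w$. They range over the ball $|y|\le r$, cut by a half-space if the chart meets $\partial X$. The radius $r\le1$ and all bounds for the metric and the complex structure $J$ in this chart depend only on $(X,\omega_0)$.

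Let $u=w-\varepsilon|y|^2$, with $0<\varepsilon<1$. Given $p\in\mathbb R^{2n}$ with $|p|<\varepsilon r$, let $y$ maximize $u-p\cdot y$ over the chart. Comparison with the origin gives

$$
0\ \ge\ w(y)-m\ \ge\ \varepsilon|y|^2-|p||y|\ >\ -1.
$$

Thus $|y|<r$ and $y\in U$. So the maximum is interior, $Du(y)=p$, and $D^2u(y)\le0$. Consequently $Du$ maps

$$
E=\{y\in U:\ |y|<r,\ |Du|<\varepsilon r,\ D^2u\le0\}
$$

onto the ball of radius $\varepsilon r$. The area inequality gives

$$
\int_E\det(-D^2u)\,dy\ge c_n(\varepsilon r)^{2n}. \tag{4}
$$

On $E$ we have $|Dw|\le3\varepsilon$ and $D^2w=D^2u+2\varepsilon I$. For a real vector $Y$,

$$
i\partial\bar\partial w(Y,JY)=\tfrac12\big(D^2w(Y,Y)+D^2w(JY,JY)\big)+O(|Dw||Y|^2).
$$

Hence we can fix $\varepsilon$, depending only on $(X,\omega_0)$, so that on $E$

$$
|\partial w|\le1,\qquad \theta(Y,JY)\ge-\tfrac12D^2u(Y,Y)\ge0.
$$

In particular $E\subset P$. Each eigenvalue of $\theta$ relative to $\omega_0$ occurs twice in the real symmetric form $\theta(\cdot,J\cdot)$. Taking determinants therefore gives $\det(-D^2u)\,dy\le C(\det\theta)^2\omega_0^n$ on $E$, and the lemma follows from (4). $\square$

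## 3. Proof of the Theorem

We may assume that $\inf\varphi=0$ and $\partial\varphi\not\equiv0$. Set $\lambda=K+3$ and $A=(n+2)(\lambda+1)+1$, and define

$$
w=\log|\partial\varphi|^2-\lambda\varphi+e^{-\varphi},\qquad m=\max_Xw,\qquad M=e^{m-2}.
$$

Since $0<e^{-\varphi}\le1$,

$$
|\partial\varphi|^2\le e^2Me^{\lambda\varphi}\ \text{ on }X,\qquad |\partial\varphi|^2>Me^{\lambda\varphi}\ \text{ on }U=\{w>m-1\}. \tag{5}
$$

So it suffices to prove that $M\le CN^2$ whenever

$$
M\ge\max\{4,\ B^2,\ A^ne^{\sup F}\}. \tag{6}
$$

By (5) and (6), $U$ does not meet $\partial X$, so Lemma 2 applies to $w$. We work at a point of its set $P$.

Take $\mu=\lambda+e^{-\varphi}\in[\lambda,\lambda+1]$. Then

$$
\partial w=\partial\beta-\mu\,\partial\varphi,\qquad Lw=L\beta+\mu(T-n)+e^{-\varphi}|\partial\varphi|_\omega^2.
$$

Since $|\partial w|\le1$ and $|\partial\varphi|\ge\sqrt M\ge2$, Lemma 1 gives

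$$
Lw\ \ge\ 2T+e^{-\varphi}|\partial\varphi|^2_\omega-A-\frac{2|\partial F|}{\sqrt M}.
$$

In terms of $\theta=\omega_0-i\partial\bar\partial w$ and $\sigma=\omega_0+e^{-\varphi}\,i\partial\varphi\wedge\bar\partial\varphi$, this says

$$
\operatorname{tr}_\omega\theta+\operatorname{tr}_\omega\sigma\ \le\ A+\frac{2|\partial F|}{\sqrt M}. \tag{7}
$$

By (5), $\det\sigma=1+e^{-\varphi}|\partial\varphi|^2\ge M$. Hence (3) and (6) give $\operatorname{tr}_\omega\sigma\ge A$, which cancels the constant in (7). Applying (3) to $\theta\ge0$, we obtain

$$
\det\theta\ \le\ e^F\Big(\frac{2|\partial F|}{n\sqrt M}\Big)^{n}\qquad\text{on }P.
$$

Square this and integrate over $P$. By Lemma 2,

$$
c\ \le\ (2/n)^{2n}\,M^{-n}N^{2n}.
$$

Thus $M\le4c^{-1/n}N^2$, and the Theorem is proved. $\blacksquare$

## 4. Two complements

The same argument gives two further statements. Neither is needed for the Theorem.

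**Proposition 1 (no upper bound on $F$).** *Estimate (2) also holds with $e^{\sup F}$ replaced by $\|e^F\|_{L^4(\omega_0^n)}^2$. In particular, if $X$ is closed, then $|\partial\varphi|^2\le C'e^{(K+3)(\varphi-\inf\varphi)}$, with $C'$ depending only on $(X,\omega_0)$ and $N$.*

*Proof.* Inequality (7) and the bound $\det\sigma\ge M$ used only $M\ge\max\{4,B^2\}$. Put $f=e^{F/n}$ and apply (3) to both terms on the left of (7). Using $s-t\le s^2/t$ for $t>0$, we get on $P$

$$
(\det\theta)^{1/n}\ \le\ Af-M^{1/n}+\frac{2f|\partial F|}{\sqrt M}\ \le\ \frac{A^2f^2}{M^{1/n}}+\frac{2f|\partial F|}{\sqrt M}.
$$

Taking $L^{2n}(P)$ norms and using Lemma 2 gives

$$
c^{1/2n}\le A^2M^{-1/n}\|e^F\|_{L^4}^{2/n}+2M^{-1/2}N.
$$

One of the two terms on the right is at least $c^{1/2n}/2$. Hence $M\le C(\|e^F\|_{L^4}^2+N^2)$.

If $X$ is closed, then $\int_Xf^n\omega_0^n=\int_X\omega_0^n$. Also $\|\partial f\|_{L^{2n}}=N/n$. The Sobolev inequality $\|f\|_{L^{4n}}\le C(\|\partial f\|_{L^{2n}}+\|f\|_{L^n})$ in real dimension $2n$ then bounds $\|e^F\|_{L^4}$ in terms of $N$. $\square$

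**Proposition 2 (Hermitian metrics).** *Let $(X,\omega_0)$ be a closed Hermitian manifold, or a compact smoothly bounded domain in a Hermitian manifold. Then (2) holds with a constant $K$ depending only on $(X,\omega_0)$.*

*Proof.* The Kähler condition was used only for the normal coordinates in Lemma 1. Instead, make an affine change of a chart from a fixed finite holomorphic atlas, so that $g_{j\bar k}=\delta_{jk}$ and $\partial\varphi=a\,dz^1$ at the point. The first two derivatives of $g$ are then uniformly bounded, so

$$
Lv=F_1+O(1+T),\qquad \partial b=\partial\beta+O(1),\qquad L\log g_{1\bar1}\le KT
$$

for a uniform $K\ge0$. Hence Lemma 1 holds with $|\partial\beta-\mu\,\partial\varphi|$ increased by a uniform constant $C_1$. Replace $4$ by $4(1+C_1)^2$ in (6). The rest of the proof is unchanged. $\square$
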